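\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Ah}{\widehat{A}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}

\title{The Bergman--Isaacs Theorem up to Finite Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that if a finite group, soluble or not, acts coprimely on an
associative algebra with an almost nilpotent fixed subalgebra, then the
algebra has an ideal of bounded codimension whose nilpotency index is
less than twice the Bergman--Isaacs bound. For graded algebras we find
the best possible index.
\end{abstract}
\maketitle

Let $F$ be a field of characteristic other than two and let $G$ be a group
of order two. If $G$ acts on an $F$-algebra $B$ and the fixed subalgebra
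$B^G$ is zero, then the generator of $G$ negates every element of $B$ and so
$B^2=0$. Next take an infinite-dimensional space $E$ with a non-degenerate
symmetric bilinear form, and make $A=E\oplus F$ into an algebra by the rule
$(u,\alpha)(v,\beta)=(0,\langle u,v\rangle)$. Let $G$ negate $E$ and fix
$F$. Then $A^G$ has dimension one and $A^3=0$, but no subspace of finite
codimension in $A$ has square zero. So a single line of fixed points can
raise the nilpotency index, even after finitely many dimensions have been
discarded. We show that finitely many dimensions of fixed points can never
double it.

Suppose that $G$ is a finite group whose order $n$ is invertible in a field
$F$. By the theorem of Bergman and Isaacs \cite{BI}, for each $d\ge1$ there
is a least integer $\nu(G,d)$ such that $(B^G)^d=0$ implies
$B^{\nu(G,d)}=0$ for all $F$-algebras $B$ on which $G$ acts. This integer is
bounded in terms of $n$ and $d$, and is at most $nd$ when $G$ is soluble.

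\begin{thmA}
Let $G$ be a finite group of order $n$ acting on an associative algebra $A$
over a field in which $n\ne0$. Assume that $A^G$ has an ideal $I$ of finite
codimension $m$ with $I^d=0$, and put $\nu=\nu(G,d)$. Then $A$ has
$G$-invariant ideals $J_1$ and $J_2$ such that
\begin{enumerate}[$(i)$]
\item $J_1^{\,2\nu-1}=0$ and $\dim A/J_1$ is bounded in terms of $m$, $n$
and $d$; and
\item $J_2^{\,\nu(G,\nu+d)}=0$ and $\dim A/J_2\le \nu n^{2\nu}m^2$.
\end{enumerate}
\end{thmA}

The essential feature is that the nilpotency indices do not involve $m$.
Makarenko \cite{Makarenko} obtained an ideal with index bounded in terms of
$n$ and $d$, and codimension bounded in terms of $m$, $n$ and $d$, under the
extra assumption that $G$ is soluble. Her work follows the theorems on almost
regular automorphisms of Lie rings due to Khukhro \cite{Khukhro} and to
Makarenko and Khukhro \cite{MK}. She first treats graded algebras and then
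climbs a composition series of $G$, using the eigenspaces of an automorphism
of prime order at each step. A non-abelian simple group supplies no such
grading, and to our knowledge the insoluble case has remained open.
Theorem~A settles it. For soluble groups it gives the index $2nd-1$.

We make no use of the structure of $G$. Instead we regard a product
$a_1\cdots a_N$ as a multilinear function of its factors. The
Bergman--Isaacs Theorem shows that this function splits in many ways into
terms which have a scalar factor depending on an interval of the variables.
Multilinear forms have unique expansions as polynomials in indecomposable
forms, and this allows us to compare the different splittings. A count of
non-crossing intervals then shows that every monomial has a linear factor
from a fixed finite list, and we pass to the common kernel of these factors.
The unique expansion, and the ultraproduct which makes the bound uniform, are
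multilinear counterparts of the method by which Erman, Sam and Snowden
\cite{ESS} reproved the theorem of Ananyan and Hochster \cite{AH} on
Stillman's conjecture. This argument yields no explicit codimension in (i).
Part (ii) has a separate and effective proof, in which invariants are
exchanged for suitable representatives in the manner of Khukhro's method of
graded centralizers.

No index smaller than $\nu$ could serve in Theorem~A. Indeed, if $(B^G)^d=0$
and $b_1\cdots b_{\nu-1}\neq0$ in $B$, then every subspace of finite
codimension in $B\otimes F[z]$ contains elements $b_i\otimes f_i$ with
$f_i\ne0$. Thus (i) is within a factor of two of the truth for every group.
For graded algebras, which are the subject of the last section, we can
determine the index exactly.

\begin{thmB}
Let $G$ be a group of order $n\ge2$ and let $A=\bigoplus_{g\in G}A_g$ be a
graded associative algebra over any field $F$. Assume that $A_1$ has an ideal
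$I$ of finite codimension $m$ with $I^d=0$. Put $N=2n-1$ if $d=1$ and
$N=2nd-2$ if $d\ge2$. Then $A$ has a graded ideal $J$ with $J^N=0$ whose
codimension is bounded in terms of $m$, $n$ and $d$. Moreover, for all $G$,
$F$ and $d$ there is such an algebra in which $V^{N-1}\ne0$ for every
subspace $V$ of finite codimension.
\end{thmB}

When $F$ contains a primitive $n$th root of unity, actions of an abelian
group of order $n$ are the same as gradings by its character group. For these
groups, therefore, the index in Theorem~A(i) is optimal when $d=1$ and at
most one more than optimal when $d\ge2$.

All algebras are associative and need not have an identity, and ideals are
two-sided unless we say otherwise. We write $\Ah=F\oplus A$ for the algebra
obtained from $A$ by adjoining an identity. A product of subspaces means the
span of the products of their elements. Our reference for Hopf algebras is
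\cite{Montgomery}.

\section{Preliminaries}

It is convenient to deal with actions and gradings together. Let $H$ be a
semisimple Hopf algebra of finite dimension $n$ over $F$, with counit
$\varepsilon$. An \emph{$H$-algebra} is an algebra $A$ which is a left
$H$-module satisfying $h\cdot(ab)=\sum(h_{(1)}\cdot a)(h_{(2)}\cdot b)$. Then
$\Ah$ is an $H$-algebra with $h\cdot1=\varepsilon(h)$, and products of
submodules are submodules. By Maschke's Theorem for Hopf algebras
\cite[Theorem 2.2.1]{Montgomery} there is $t\in H$ with $\varepsilon(t)=1$
and $ht=\varepsilon(h)t$ for all $h\in H$. Hence $\tau(a)=t\cdot a$ defines a
projection of $A$ onto the subalgebra
\[A^H=\{a\in A\mid h\cdot a=\varepsilon(h)a\text{ for all }h\in H\}.\]

Only two cases are needed for Theorems A and B. For an action of $G$ we take
$H=FG$, and $\tau$ is the average over $G$. For a grading by $G$ we take
$H=(FG)^*$, which acts through the projections onto the components $A_g$.
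Here the submodules are the graded subspaces and $\tau$ is the projection
onto $A^H=A_1$.

Let $\nu(H,d)$ be the least $\nu\ge1$ such that $B^\nu=0$ for all
$H$-algebras $B$ with $(B^H)^d=0$, or $\infty$ if there is no such integer.
Our first lemma turns this definition into an identity.

\begin{lemma}\label{identity}
Suppose that $\nu=\nu(H,d)$ is finite. Then there is an identity
\[x_1x_2\cdots x_\nu=\sum u\,\tau(w_1)\tau(w_2)\cdots\tau(w_d)\,u',\]
valid in every $H$-algebra, in which the sum is finite and each term comes
from cutting a word $(h_1\cdot x_1)\cdots(h_\nu\cdot x_\nu)$, with
$h_i\in H$, into consecutive subwords $u,w_1,\dots,w_d,u'$, of which only $u$
and $u'$ may be empty.
\end{lemma}

\begin{proof}
Let $T$ be the tensor algebra, without identity, of the free $H$-module on
$x_1,\dots,x_\nu$. This is the free $H$-algebra on these generators. The
ideal $K$ generated by $(T^H)^d$ is a submodule, and $(T/K)^H=\tau(T/K)$ is
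the image of $T^H$. So $x_1\cdots x_\nu\in K$. Now $T$ is graded by the free
semigroup on $1,\dots,\nu$, with $H\cdot x_i$ in degree $i$, and $H$
preserves the grading. Furthermore $K$ is spanned by the homogeneous elements
$u\,\tau(w_1)\cdots\tau(w_d)\,u'$, where $u$, $u'$ and the $w_j$ are words in
the elements $h\cdot x_i$ and the $w_j$ are non-empty. It remains to take the
component of degree $12\cdots\nu$.
\end{proof}

The next observation is of a familiar kind; compare Lewin's theorem on
subrings of finite index \cite{Lewin}.

\begin{lemma}\label{ideal}
Let $V$ be a subspace of codimension at most $c$ in an $H$-algebra $A$, with
$V^N=0$. Then $A$ has an $H$-invariant ideal $J$ of codimension at most
$n(c+c^2)$ with $J^N=0$.
\end{lemma}

\begin{proof}
The subalgebra $B$ generated by $V$ satisfies $B^N=0$. Let $R$ be the kernel
of the action of $B$ on $A/B$ by left multiplication. Then $R$ is a right
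ideal of $A$ of codimension at most $c+c^2$, and $\Ah R$ is an ideal with
$(\Ah R)^N\subseteq\Ah R^N=0$. Take
$J=\{a\in A\mid H\cdot a\subseteq\Ah R\}$.
\end{proof}

We call an equivalence relation $\sim$ on $\{0,1,\dots,N\}$
\emph{admissible} if
\begin{enumerate}[(a)]
\item $i-1\not\sim i$ for $1\le i\le N$; and
\item whenever $i<k<j<l$, $i\sim j$ and $k\sim l$, we have $i\sim k$.
\end{enumerate}
The inequality below is the standard bound for Davenport--Schinzel sequences
with no subsequence $abab$ \cite{DS}. We include the argument because
Theorem~B depends on the case of equality.

\begin{lemma}\label{classes}
If an admissible relation on $\{0,\dots,N\}$ has $b$ classes, then
$N+1\le2b-1$. If equality holds, then $0\sim N$.
\end{lemma}

\begin{proof}
Say that $i$ is open if it is not the largest member of its class. There are
$N+1-b$ open points. Suppose that $i$ is open, so that $i\sim j$ for some
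$j>i+1$ by (a). If $k\sim i+1$ with $k\le i$, then $k<i$ by (a), and (b)
gives $i\sim k\sim i+1$, which is false. So $i+1$ is the least member of its
class. Sending $i$ to the class of $i+1$ therefore embeds the set of open
points in the set of classes other than that of $0$, and $N+1-b\le b-1$.

Now let $l$ be the largest member of the class of $0$ and suppose that $l<N$.
If $k\sim l+1$ with $k\le l$, then $k\not\sim0$, so $0<k<l<l+1$, contrary to
(b). Thus $l+1$ is the least member of its class. As $l$ is not open, our
embedding misses this class as well and the inequality is strict.
\end{proof}

\section{Multilinear Forms}

In this section $A$ is just a vector space over $F$. For
$S\subseteq\{1,\dots,N\}$, a \emph{form on $S$} is a multilinear function
with values in $F$ of variables $a_s\in A$, $s\in S$. The product of forms on
disjoint sets is a form on their union. A \emph{system of forms} consists of
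a vector space $M(S)$ of forms on $S$ for each $S$, with $M(\emptyset)=F$,
such that the family is closed under these products and under the
substitution of fixed vectors for some of the variables.

Given a system and a non-empty set $S$, let $D(S)$ be the sum of the spaces
$M(S_1)M(S_2)$ over all partitions of $S$ into two non-empty parts. Choose
$P(S)\subseteq M(S)$ to be a basis of $M(S)$ modulo $D(S)$. We call the
members of the sets $P(S)$ \emph{primes}. A \emph{monomial} on $S$ is
obtained by partitioning $S$ into non-empty parts, choosing a prime on each
part and multiplying. The only monomial on $\emptyset$ is $1$.

\begin{lemma}\label{basis}
The monomials on $S$, indexed by these choices, form a basis of $M(S)$.
\end{lemma}

\begin{proof}
We use induction on $|S|$, which shows at once that the monomials span. For
independence, fix $s\in S$ and collect the terms of a linear relation
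according to the prime which involves $a_s$. This gives
\[\sum_{s\in T\subseteq S}\ \sum_{p\in P(T)}p\,g_p=0,\]
where $g_p\in M(S\setminus T)$ and almost all $g_p$ vanish. By induction it
is enough to show that they all do. If not, choose $T$ maximal under
inclusion such that $g_p\ne0$ for some $p\in P(T)$, and substitute vectors
for the variables in $S\setminus T$ so that this $g_p$ takes a non-zero
value. The terms belonging to $T$ become a non-trivial linear combination of
members of $P(T)$. If $T'$ is any other set which contributes to the
relation, then $T\cap T'$ contains $s$, and $T\setminus T'$ is non-empty by
the choice of $T$. So the terms belonging to $T'$ become elements of
$M(T\cap T')M(T\setminus T')\subseteq D(T)$. This contradicts the
independence of $P(T)$ modulo $D(T)$.
\end{proof}

For $0\le i<j\le N$ write $(i,j]=\{i+1,\dots,j\}$. If $\Lambda$ is a space of
forms on $(i,j]$, let $(\Lambda)$ be the span of the products $\lambda g$,
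where $\lambda\in\Lambda$ and $g$ is any form on the complement of $(i,j]$ in
$\{1,\dots,N\}$.

\begin{lemma}\label{vanishing}
For all $r$ and $N$ there is an integer $c(r,N)$ with the following property.
Let $A$ be a vector space over any field and, for $0\le i<j\le N$, let
$\Lambda_{ij}$ be a space of forms on $(i,j]$ of dimension at most $r$. Then
$A$ has a subspace $V$ of codimension at most $c(r,N)$ such that every form
$\Phi$ on $\{1,\dots,N\}$ which satisfies
\begin{equation}\label{hyp}
\Phi\in\sum_{i<j,\ i\not\sim j}(\Lambda_{ij})\quad
\text{for every admissible relation }\sim
\end{equation}
vanishes on $V\times\dots\times V$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $r$ and $N$. Then for each $k\ge1$ there are
a field $F_k$, an $F_k$-space $A_k$ and spaces $\Lambda^{(k)}_{ij}$ for which
no subspace of codimension at most $k$ will do. Let
$\lambda^{(k)}_{ij1},\dots,\lambda^{(k)}_{ijr}$ span $\Lambda^{(k)}_{ij}$.
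Fix a non-principal ultrafilter on the positive integers, and let $F$ and $A$
be the ultraproducts of the $F_k$ and of the $A_k$. A sequence of forms
$f^{(k)}$ on $S$ defines an $F$-multilinear form $f$ on $S$ with variables in
$A$, and $f=0$ if and only if $f^{(k)}=0$ for almost all $k$ in the sense of
the ultrafilter. The forms which arise in this way make up a system $M$. We
choose primes for this system.

Expand each of the forms $\lambda_{ijs}$ in the basis given by
Lemma~\ref{basis}, and call a prime \emph{marked} if it occurs in one of
these expansions. Only finitely many primes are marked. Let
$\ell_1,\dots,\ell_c$ be the marked primes in a single variable. Represent
them by sequences of linear functions $\ell_q^{(k)}$ on $A_k$ and put
$V_k=\bigcap_{q}\ker\ell^{(k)}_q$. For $k\ge c$ there is a form $\Phi^{(k)}$
which satisfies (\ref{hyp}) for the spaces $\Lambda_{ij}^{(k)}$ and does not
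vanish on $V_k\times\dots\times V_k$. These forms define an element $\Phi$ of
$M(\{1,\dots,N\})$, and for each admissible relation we have an expression
\begin{equation}\label{limit}
\Phi=\sum_{i<j,\ i\not\sim j}\ \sum_{s=1}^r\lambda_{ijs}\,g_{ijs}
\end{equation}
in which the $g_{ijs}$ belong to $M$.

Let $\mu$ be a monomial with non-zero coefficient in $\Phi$. Say that a
subset of $\{1,\dots,N\}$ is \emph{closed} if it is the union of the sets of
variables of some marked factors of $\mu$. Unions and differences of closed
sets are closed. Define $i\sim j$ to mean that $i=j$ or that
$(\min\{i,j\},\max\{i,j\}]$ is closed. Of the three intervals determined by
three points, each is the symmetric difference of the other two, so $\sim$ is
an equivalence relation. It satisfies (b), because
$(i,k]=(i,j]\setminus(k,l]$ when $i<k<j<l$.

Assume that $\sim$ also satisfies (a). Then (\ref{limit}) holds for this
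relation, and by Lemma~\ref{basis} the monomial $\mu$ occurs in
$\lambda_{ijs}g_{ijs}$ for some $i\not\sim j$ and some $s$. So $\mu$ is the
product of a monomial occurring in $\lambda_{ijs}$ and one occurring in
$g_{ijs}$. But then $(i,j]$ is closed, a contradiction. Hence (a) fails,
which means that one of $\ell_1,\dots,\ell_c$ is a factor of $\mu$.

It follows that $\Phi=\sum_q\ell_qg_q$ for some forms $g_q$ in $M$. The
corresponding equation holds for almost all $k$, and for these $k$ the form
$\Phi^{(k)}$ vanishes on $V_k\times\dots\times V_k$. This contradicts the
choice of $\Phi^{(k)}$.
\end{proof}

\section{Proof of Theorem A}

We prove a statement about Hopf algebras which contains Theorem~A as the case
$H=FG$. Its hypothesis on $H$ is that the Bergman--Isaacs Theorem holds for
$H$-algebras, a condition studied by Bahturin and Linchenko \cite{BL}.

\begin{thm}\label{hopf}
Let $H$ be a semisimple Hopf algebra of dimension $n$ such that $\nu(H,k)$ is
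finite for all $k$. Let $A$ be an $H$-algebra, let $I$ be an ideal of $A^H$
of finite codimension $m$ with $I^d=0$, and put $\nu=\nu(H,d)$. Then $A$ has
$H$-invariant ideals $J_1$ and $J_2$ such that
\begin{enumerate}[$(i)$]
\item $J_1^{\,2\nu-1}=0$ and $\dim A/J_1$ is bounded in terms of $m$, $n$
and $\nu$; and
\item $J_2^{\,\nu(H,\nu+d)}=0$ and $\dim A/J_2\le\nu n^{2\nu}m^2$.
\end{enumerate}
\end{thm}

We keep this hypothesis for the rest of the section. Choose a basis
$r_1,\dots,r_m$ of $A^H$ modulo $I$. There are linear maps $\iota:A\to I$ and
$\lambda_s:A\to F$ with $\tau(a)=\iota(a)+\sum_s\lambda_s(a)r_s$. Since
$I^d=0$, for all $w_1,\dots,w_d\in A$ we have
\begin{equation}\label{telescope}
\begin{split}
&\tau(w_1)\cdots\tau(w_d)\\
&\quad=\sum_{j=1}^d\sum_{s=1}^m\lambda_s(w_j)\,
\iota(w_1)\cdots\iota(w_{j-1})\,r_s\,\tau(w_{j+1})\cdots\tau(w_d).
\end{split}
\end{equation}
Given $N$ and $0\le i<j\le N$, let $\Lambda_{ij}$ be the span of the forms
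\begin{equation}\label{Lambda}
\lambda_s\bigl((h_{i+1}\cdot a_{i+1})\cdots(h_j\cdot a_j)\bigr),
\qquad 1\le s\le m,\quad h_{i+1},\dots,h_j\in H.
\end{equation}
Its dimension is at most $mn^N$.

\begin{lemma}\label{split}
Let $N=2\nu-1$ and let $\varphi:A\to F$ be linear. Then the form
$\Phi=\varphi(a_1\cdots a_N)$ satisfies $(\ref{hyp})$.
\end{lemma}

\begin{proof}
Let $\sim$ be admissible with $b$ classes. Lemma~\ref{classes} gives
$2\nu\le2b-1$, so $b\ge\nu+1$ and we may choose pairwise inequivalent points
$c_0<c_1<\dots<c_\nu$. Put $x_p=a_{c_{p-1}+1}\cdots a_{c_p}$ for
$1\le p\le\nu$. Rewrite the segment $x_1\cdots x_\nu$ of $a_1\cdots a_N$ by
Lemma~\ref{identity}, and apply (\ref{telescope}) to each term. In this way
$\Phi$ becomes a sum of products $\lambda_s(w)g$, where
\[w=(h_{p+1}\cdot x_{p+1})\cdots(h_q\cdot x_q)\]
for some $0\le p<q\le\nu$, and $g$ is a form on the complement of
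$(c_p,c_q]$. Expanding each $h\cdot x_i$ by the comultiplication shows that
$\lambda_s(w)\in\Lambda_{c_pc_q}$. As $c_p\not\sim c_q$, the lemma follows.
\end{proof}

For a submodule $V$ of $A$ put $W(V)=\tau(V\Ah)+I$. This subspace lies
between $I$ and $A^H$.

\begin{lemma}\label{stable}
There is a submodule $V$ of codimension at most $\nu n^{2\nu}m^2$ in $A$ such
that $W(V)^{\nu+d}=0$.
\end{lemma}

\begin{proof}
Put $c=\nu n^{2\nu}m$. Begin with $V=A$ and, for as long as $V$ has a
submodule $V'$ with $\dim V/V'\le c$ and $W(V')\ne W(V)$, replace $V$ by
$V'$. Each step lowers $\dim W(V)/I$, so there are at most $m$ steps. We
arrive at a submodule $V$ of codimension at most $cm$ such that $W(V')=W(V)$
for every submodule $V'$ of codimension at most $c$ in $V$.

Assume that $z_1\cdots z_{\nu+d}\ne0$ with $z_j\in W(V)$. Working from left
to right, and keeping the product non-zero, we shall replace each $z_j$
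either by an element of $I$ (a factor of the first kind) or by an element
$\tau(va)$ with $v\in V$ and $a\in\Ah$ (a factor of the second kind). Denote
the factors of the second kind, in order, by
$\tau(v_0a_0),\tau(v_1a_1),\dots$. Let $y_p\in\Ah$ be the product of the
factors of the first kind between $\tau(v_{p-1}a_{p-1})$ and $\tau(v_pa_p)$,
and put
\[X_p=(H\cdot a_{p-1})\,y_p\,(H\cdot v_p).\]
As $y_p$ is invariant, $X_p$ is a submodule of $A$ of dimension at most
$n^2$. We shall arrange that
\begin{equation}\label{intervals}
\tau(X_p\cdots X_q)\subseteq I\quad\text{whenever }1\le p\le q\le\nu
\text{ and $X_q$ is defined.}
\end{equation}

Suppose that $z_1,\dots,z_{j-1}$ have been replaced, and that $q$ of the new
factors are of the second kind. If $q=0$ or $q>\nu$, put $V'=V$. Otherwise
let $y$ be the product of the new factors which follow
$\tau(v_{q-1}a_{q-1})$, and set
\begin{align*}
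Y&=\sum_{p=1}^{q}X_p\cdots X_{q-1}(H\cdot a_{q-1})\,y,\\
V'&=\{v\in V\mid\tau(Y(H\cdot v))\subseteq I\},
\end{align*}
where empty products are $1$. Then $\dim Y\le\nu n^{2\nu-1}$, and $V'$ is a
submodule of $V$ of codimension at most $mn\dim Y\le c$. In either case
$z_j\in W(V')$, so $z_j$ is the sum of an element of $I$ and of elements
$\tau(va)$ with $v\in V'$. We replace $z_j$ by one of these summands for
which the whole product remains non-zero. By the definition of $V'$ this
preserves (\ref{intervals}).

When the process ends, all the factors lie in $A^H$. Since $I$ is an ideal of
$A^H$ with $I^d=0$, at most $d-1$ of them are of the first kind. So at least
$\nu+1$ are of the second kind and $X_1,\dots,X_\nu$ are defined. Because
$\tau(va)\in(H\cdot v)(H\cdot a)$, our non-zero product belongs to
$\Ah X_1\cdots X_\nu\Ah$. However, Lemma~\ref{identity} and (\ref{intervals})
give $X_1\cdots X_\nu\subseteq\Ah I^d\Ah=0$. This is a contradiction.
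\end{proof}

\begin{proof}[Proof of Theorem~\ref{hopf} and Theorem~A]
Let $N=2\nu-1$. By Lemmas~\ref{vanishing} and \ref{split} there is a subspace
$V$ of codimension at most $c(mn^N,N)$ such that $\varphi(V^N)=0$ for every
linear function $\varphi$ on $A$. Hence $V^N=0$, and Lemma~\ref{ideal}
provides $J_1$.

Now take $V$ as in Lemma~\ref{stable}. Then $R=V\Ah$ is an $H$-invariant
right ideal containing $V$, and $R^H=\tau(R)\subseteq W(V)$. So
$(R^H)^{\nu+d}=0$ and therefore $R^{\nu(H,\nu+d)}=0$. We may take
$J_2=\Ah R$.

For $H=FG$ the numbers $\nu(H,k)=\nu(G,k)$ are bounded in terms of $n$ and
$k$ by the Bergman--Isaacs Theorem, and Theorem~A follows.
\end{proof}

\section{Proof of Theorem B}

Let $G$, $n$, $d$ and $N$ be as in Theorem~B. We begin by constructing the
algebras which show that $N$ cannot be lowered. Let $E$ be an
infinite-dimensional $F$-space with a non-degenerate symmetric bilinear form,
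and give $F$ the form $\langle\alpha,\beta\rangle=\alpha\beta$. We choose an
integer $l$, assign a colour $g_i\in G$ to each point
$i\in\{0,\dots,N-1\}$, and declare the point to be small or large, as
follows.

If $d=1$, put $l=N-1=2n-2$. The even points are small and have colour $1$.
The odd points are large and receive the $n-1$ other colours, once each.

If $d\ge2$, fix $g\ne1$ in $G$ and put $l=2(n-1)d-2$. Among $0,\dots,l$ the
even points are small and have colour $1$. The $(n-1)d-1$ odd points are
large, and on them we use the colour $g$ exactly $d-1$ times and each colour
other than $1$ and $g$ exactly $d$ times. The remaining $2d-1$ points
$l+1,\dots,N-1$ are alternately small of colour $g$ and large of colour $1$,
the first and the last being small.

Let $E_i=F$ if $i$ is small and $E_i=E$ if $i$ is large. For $i<j$ let
$Z_{ij}$ be the polynomial ring $F[z]$ if $i\le l<j$, and $F$ otherwise.
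Define
\[C=\bigoplus_{i<j}C_{ij},\qquad C_{ij}=E_i\otimes E_j\otimes Z_{ij}.\]
The product $C_{ij}\times C_{jk}\to C_{ik}$ is given by
\[(u\otimes v\otimes f)(u'\otimes v'\otimes f')
=\langle v,u'\rangle\,u\otimes v'\otimes ff',\]
and $C_{ij}C_{j'k}=0$ for $j\ne j'$. This is an associative algebra, which we
grade by placing $C_{ij}$ in degree $g_i^{-1}g_j$.

\begin{lemma}\label{example}
The identity component of $C$ has an ideal $I$ of finite codimension with
$I^d=0$. If $V$ is a subspace of finite codimension in $C$, then
$V^{N-1}\ne0$.
\end{lemma}

\begin{proof}
The identity component is the sum of the $C_{ij}$ with $g_i=g_j$. Divide the
points of each colour into bunches, with each large point forming a bunch by
itself and the small points, if any, forming one more. There are $d$ bunches
of each colour, and they follow one another in the order of the points. Let
$I$ be the sum of the $C_{ij}$ for which $i$ and $j$ lie in different bunches
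of the same colour. Then $I$ is an ideal of the identity component and
$I^d=0$. It has finite codimension because $\dim C_{ij}=1$ when $i$ and $j$
lie in the same bunch.

If $E'$ and $E''$ have finite codimension in $E$, then
$\langle E',E''\rangle\ne0$, for otherwise $E'$ would embed in the dual of
$E/E''$. Let $i$ be a large point. Then $C_{i-1,i}$ and $C_{i,i+1}$ are
copies of $E$, and their product in $C_{i-1,i+1}=F$ is given by the form. So
we can pick elements of $V\cap C_{i-1,i}$ and $V\cap C_{i,i+1}$ whose product
is non-zero. If $d\ge2$ we also pick a non-zero element of $V$ in
$C_{l,l+1}=F[z]$. We now have one element of $V$ in each of
$C_{01},\dots,C_{N-2,N-1}$, and the product of these $N-1$ elements is
non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The last assertion is Lemma~\ref{example}. For the first we take $H=(FG)^*$.
A product of $nd$ homogeneous elements has $nd+1$ initial segments, counting
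the empty one, and some $d+1$ of them have the same degree. This gives the
well-known bound $\nu(H,d)\le nd$ (see \cite{BI,CR}). So the case $d=1$ is
contained in Theorem~\ref{hopf}(i).

Let $d\ge2$, so that $N=2nd-2$, and define the spaces $\Lambda_{ij}$ by
(\ref{Lambda}). Fix $f_1,\dots,f_N\in G$ and a linear function $\varphi$ on
$A$. Let $a_i'$ be the component of $a_i$ of degree $f_i$. We claim that the
form $\Phi=\varphi(a_1'\cdots a_N')$ satisfies (\ref{hyp}).

Let $\sim$ be an admissible relation with $b$ classes, and give the point $i$
the colour $f_1\cdots f_i$, so that $0$ has colour $1$. List the points of
each colour in increasing order, and cut the list wherever two neighbouring
entries are inequivalent. We call the resulting pieces runs. Each run lies in
one class. Assume that no colour has more than $d$ runs. Then $b\le nd$,
while Lemma~\ref{classes} gives $2nd-1\le2b-1$. Hence $b=nd$ and $0\sim N$.
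Moreover every class is a single run and every colour has exactly $d$ runs.
But the run which contains $0$ and $N$ contains all the points of colour $1$,
and this forces $d=1$.

So some colour has at least $d+1$ runs. Choose points $c_0<\dots<c_d$ from
$d+1$ successive runs of that colour. Then $c_{j-1}\not\sim c_j$, and
$w_j=a'_{c_{j-1}+1}\cdots a'_{c_j}$ lies in $A_1$, for $1\le j\le d$. Since
$w_j=\tau(w_j)$, equation (\ref{telescope}) shows that
$\Phi\in\sum_{j}(\Lambda_{c_{j-1}c_j})$. This proves the claim.

Lemma~\ref{vanishing} now gives a single subspace $V$, of codimension at most
$c(mn^N,N)$, on which all the forms $\Phi$ vanish. Summing over
$f_1,\dots,f_N$, we get $\varphi(V^N)=0$ for every $\varphi$, and so $V^N=0$.
By Lemma~\ref{ideal}, $A$ has a graded ideal $J$ with $J^N=0$ whose
codimension is bounded in terms of $m$, $n$ and $d$.
\end{proof}

\end{document}
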